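\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}

\title{A functional central limit theorem for the empirical $K$-function on fixed and growing ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional central limit theorem for the empirical Ripley's $K$-function, with known or estimated intensity. It holds for all Brillinger mixing point processes and for all stationary determinantal point processes with Hermitian kernel. The range of distances may be fixed, or may grow at any rate up to a fixed fraction of the side length $L$ of the window. With estimated intensity in dimension $d$, the limit changes from a Brownian motion to a boundary term at distances of order $L^{1/(d+1)}$. We also show that integrability of the cumulants up to order eight implies tightness, and that order seven does not.

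\medskip\noindent\textit{Keywords:} point processes, Ripley's $K$-function, functional central limit theorem, Brillinger mixing, determinantal point processes, goodness-of-fit test
\end{abstract}

\section{Introduction}

The $K$-function of \citet{ripley77} is the standard second order summary of a stationary point pattern. In applications, an estimate of $K(r)$ is plotted against $r$ and compared with the curve of a model. Calibrating this comparison requires a limit theorem that is uniform in $r$.

For Poisson processes, such theorems are due to \citet{h91,h15}. \citet{bs} proved one for a class of finite range Gibbs processes, and for conditionally $m$-dependent processes with fast decay of correlations under further moment and variance conditions. \citet{sbw} allowed an estimated, possibly inhomogeneous, intensity and a larger class of Gibbs processes. In these results the interval of distances is fixed. Tightness is obtained from moment densities and from correlations that decay faster than every power. Under the weaker assumption of Brillinger mixing, the finite-dimensional distributions are known to converge \citep{jolivet}. Growing distances were considered by \citet{h17}. He found a limit of rank one when the intensity is known, and observed that it vanishes when the intensity is estimated.

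We extend the theorem of \citet{bs} in three ways. First, Theorem~\ref{fixed} covers every Brillinger mixing process and every stationary determinantal process with Hermitian kernel, with no rate of decay and no variance lower bound. For Brillinger mixing processes, moment densities need not exist and $K$ may have jumps. Second, Theorem~\ref{growing} gives the limits on growing ranges, up to any fixed fraction less than $1/2$ of the side length of the window. Third, we ask whether tightness already follows from convergence of the finite-dimensional distributions and integrability of the cumulants up to order four, which is the usual condition for a variance of volume order. Theorem~\ref{sharp} shows that it does not. The order needed is exactly eight, and with orders four to seven the optimal uniform bound is larger by a logarithm.

Some questions are left open. For hyperuniform processes the limits in Theorem~\ref{growing} are zero, and we do not find the correct smaller normalization. We do not cover Gibbs processes throughout their uniqueness regime, and the intensity is the only parameter that we estimate.

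The proofs split the pair count into a linear and a quadratic form in the centered point process. Their cumulants are integrals indexed by graphs. We bound these along one spanning tree in the Brillinger mixing case, and along two spanning trees in the determinantal case. Tightness follows from a fourth moment bound and monotonicity of the pair count. Monotonicity is used in a similar way by \citet{h17}. The counterexample is built from Menshov's example in the theory of orthogonal series.

Section~\ref{sec:K} defines the estimators and Section~\ref{sec:classes} the point processes. The main results are in Section~\ref{sec:main}, and a goodness-of-fit test is given in Section~\ref{sec:stat}. Sections~\ref{sec:fidi}--\ref{sec:example} contain the proofs. Two auxiliary lemmas are proved in the appendix.

\section{The $K$-function}\label{sec:K}

Let $\PP$ be a simple stationary point process on $\R^d$, $d\ge1$, with intensity $\rho\in(0,\infty)$. We observe it in $W_n=[-L/2,L/2]^d$, where $L=n^{1/d}$. Write $\ell(x)$ for the distance from $x\in W_n$ to $\partial W_n$, $B_r(x)$ for the closed ball of radius $r$ around $x$, and $\kappa_d$ for the volume of the unit ball. The $K$-function is
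\[
K(r)=\rho^{-2}\,\E\sum_{x\in\PP\cap W_1}\PP(B_r(x)\setminus\{x\}).
\]
Fix $\theta\in(0,1/2)$. We consider distances $r\le R$ with $1\le R\le\theta L$, where $R$ may depend on $n$, and we put
\[
v=R^d,\qquad V=nR/L,\qquad\text{so that }1\le v\le V\le n.
\]
The number $V$ is the order of the volume of a boundary layer of width $R$. Constants $C$ may change from line to line and never depend on $n$.

Given an edge correction $e$, set
\[
F_r(x,y)=\one\{x,y\in W_n,\ 0<|x-y|\le r\}\,e(x,y),\qquad S(F)=\sum_{x,y\in\PP}F(x,y).
\]
With $\hat\rho_n=\PP(W_n)/n$, the estimators for known and for estimated intensity are
\[
\hat K_n(r)=\frac{S(F_r)}{n\rho^2},\qquad \tilde K_n(r)=\frac{S(F_r)}{n\hat\rho_n^2},
\]
where $0/0=0$. We allow the five corrections treated by \citet{bs}:
\begin{itemize}
\item none: $e_1=1$;
\item translation: $e_2=n/|W_n\cap(W_n+x-y)|$;
\item rigid motion: $e_3$ is $e_2$ with its denominator averaged over the rotations of $x-y$;
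\item border: $e_4=\one\{\ell(x)\ge r\}(1-2r/L)^{-d}$, the only one that depends on $r$;
\item isotropic: $1/e_5$ is the fraction of the sphere $\partial B_{|x-y|}(x)$ that lies in $W_n$.
\end{itemize}
We center both estimators at $K_n=\E\hat K_n$. This equals $K$ for $e_2$ and $e_4$, and also for $e_3$ and $e_5$ if $\PP$ is isotropic. For $|x-y|\le r\le R$, all five corrections satisfy
\begin{equation}\label{E}
0\le e(x,y)\le C,\qquad |e(x,y)-1|\le CR/L\quad\text{if }\ell(x)>R.
\end{equation}
For $e_5$, boundedness holds because an orthant of the sphere lies in $W_n$. It follows that
\begin{equation}\label{avg}
\int F_r(x,x+u)\d x=n\big(1+O(R/L)\big),\qquad 0<|u|\le r\le R.
\end{equation}

The limits on growing ranges involve the functions
\begin{gather*}
\varphi_{n,r}(x)=\int\big(F_r(x,y)+F_r(y,x)\big)\d y,\qquad k_n(r)=\frac1n\iint F_r(x,y)\d x\d y,\\
\psi_{n,r}=\varphi_{n,r}-2k_n(r)\one_{W_n}.
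\end{gather*}
We have $\int\psi_{n,r}=0$ and $\psi_{n,Lt}(Lx)=n\psi_{1,t}(x)$, and $\varphi$ scales in the same way. If $e$ satisfies \eqref{E} and does not depend on $r$, then for $x\in W_n$ and $0\le r\le r'\le R$,
\begin{equation}\label{psi}
|\psi_{n,r'}(x)-\psi_{n,r}(x)|\le C(r'^d-r^d)\big(\one\{\ell(x)\le2R\}+R/L\big).
\end{equation}
Indeed, the increment of $\varphi$ is $O(r'^d-r^d)$ everywhere. The increment of $2k_n$, and that of $\varphi$ where $\ell(x)>2R$, both equal $2\kappa_d(r'^d-r^d)(1+O(R/L))$. For $e_4$ the same argument gives \eqref{psi} with $r=0$.

Finally, let $H=\{x:x_1\ge0\}$. Put $\bar e=1$ for $e_1,e_2,e_3$, put $\bar e(x,y)=\one\{x_1\ge t\}$ for $e_4$, and let $\bar e$ be the isotropic correction for the window $H$ in the case of $e_5$. For $x=(h,0,\dots,0)$ with $h\ge0$, define
\[
\Psi_t(h)=\int_{H\cap B_t(x)}\big(\bar e(x,y)+\bar e(y,x)\big)\d y-2\kappa_dt^d .
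\]
This function is bounded and vanishes for $h>2t$. For the first three corrections, $\Psi_t(h)=-2|\{z\in B_t(0):z_1>h\}|$.

\section{Classes of point processes}\label{sec:classes}

Let $\gamma_k$ be the $k$th cumulant measure of $\PP$, so that
\[
\gamma_k(A_1\times\dots\times A_k)=\cum(\PP(A_1),\dots,\PP(A_k)).
\]
It is a sum, over the partitions of $\{1,\dots,k\}$, of factorial cumulant measures placed on the corresponding diagonals. We write $\gamma_2(\mathrm dx,\mathrm dy)=\mathrm dx\,\gamma(\mathrm dz)$ with $z=y-x$. For both classes below, $\gamma$ has finite total variation, and
\[
\sigma^2:=\gamma(\R^d)=\lim_{n\to\infty}n^{-1}\Var\PP(W_n).
\]

\subsection{Brillinger mixing point processes}

\begin{defi}
The process $\PP$ is \emph{$B_k$-mixing} if $\E\PP(W_1)^k<\infty$ and $|\gamma_j|(W_1\times(\R^d)^{j-1})<\infty$ for $2\le j\le k$. It is \emph{Brillinger mixing} if this holds for every $k$.
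\end{defi}

Using factorial cumulant measures gives an equivalent definition. Suppose that $\PP$ has fast decay of correlations: its factorial moment densities factorize over two groups of points, up to an error that decays faster than every power of the distance between the groups. Then each factorial cumulant density is bounded by a fast decreasing function of the diameter of the configuration, so $\PP$ is Brillinger mixing; see \citet{byy} and \citet[Section 7]{byy26}. Hence the class contains all processes of \citet{bs} and all stationary processes for which \citet{sbw} verify their assumptions.

It also contains the simple Poisson cluster processes whose cluster size has all moments, whatever the displacement law. Further examples are the Gibbs processes with a stable and regular pair potential, such as the Lennard-Jones potential, at small activity \citep[Section 4.4]{ruelle}.

\subsection{Determinantal and related point processes}

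The second class is defined by the following condition.
\begin{itemize}
\item[\bf(C)] There is a bounded, even, square integrable function $w\ge0$ such that, for every $k\ge2$, the $k$th factorial cumulant measure has a density bounded in absolute value by
\[
C_k\sum_\tau\prod_{i=1}^kw(x_i-x_{\tau(i)}),
\]
where $\tau$ runs over the cyclic permutations of $\{1,\dots,k\}$.
\end{itemize}
Every stationary determinantal process with a Hermitian kernel $\mathsf K$ satisfies {\bf(C)}. Its factorial cumulant densities are $(-1)^{k-1}\sum_\tau\prod_i\mathsf K(x_i,x_{\tau(i)})$. The function $|\mathsf K(x,y)|^2=\rho^2-\rho^{(2)}(x,y)$ has the form $w(x-y)^2$ with $w\le\rho$, and $\int w^2\le\rho$ because $\Var\PP(W_n)\ge0$. Mixing properties and pointwise central limit theorems for determinantal processes are studied by \citet{bl} and \citet{pdl}; we do not use their results.

Permanental processes with a square integrable covariance also satisfy {\bf(C)}. The one with covariance $(1+|x|^2)^{-s/2}$, $d/2<s\le2d/3$, is not even $B_3$-mixing.

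\section{Main results}\label{sec:main}

The symbol $\Rightarrow$ denotes weak convergence to a tight limit in the space of bounded functions with the uniform norm \citep[Section 1.5]{vw}. For the right-continuous versions of the estimators, it implies convergence in the Skorokhod topology. Throughout, $e$ is any of $e_1,\dots,e_5$, and
\[
G_n=\sqrt n\,(\hat K_n-K_n).
\]

We begin with a fixed range. For $z\in\Z^d$ put
\[
\xi_r(z)=\rho^{-2}\sum_{x\in\PP\cap(z+W_1)}\PP(B_r(x)\setminus\{x\}),\qquad \xi_*(z)=\PP(z+W_1).
\]
Let $Y$ be the centered Gaussian process with
\begin{equation}\label{cov}
\Cov(Y(r),Y(s))=\sum_{z\in\Z^d}\Cov(\xi_r(0),\xi_s(z)),\qquad r,s\in[0,\infty)\cup\{*\}.
\end{equation}
We show below that the series converges absolutely under $B_4$-mixing or {\bf(C)}.

\begin{thm}\label{fixed}
Let $\PP$ be Brillinger mixing or satisfy {\bf(C)}, and fix $R$. Then, on $[0,R]$ and jointly with $\sqrt n(\hat\rho_n-\rho)\Rightarrow Y(*)$,
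\[
G_n\Rightarrow Y,\qquad \sqrt n\,(\tilde K_n-K_n)\Rightarrow Y-2\rho^{-1}Y(*)K .
\]
If $K$ is continuous, then $Y$ has a continuous modification. If $\PP$ has fast decay of correlations or satisfies {\bf(C)}, this modification is H\"older continuous with every exponent below $1/2$.
\end{thm}

This contains the main theorem of \citet{bs}. For growing ranges, let $\beta$ and $\beta'$ be independent standard Brownian motions, let $\mathcal W$ be Gaussian white noise on $W_1$, and put
\[
s_n^2=\frac{R^d}{n}\Big(1+\frac{R^{d+1}}L\Big)=\frac{nv+v^2V}{n^2}.
\]

\begin{thm}\label{growing}
Let $\PP$ be Brillinger mixing or satisfy {\bf(C)}.
\begin{enumerate}[(i)]
\item Suppose that $R\to\infty$, $R/L\to0$ and $R^{d+1}/L\to\lambda\in[0,\infty]$. Then, as processes in $t\in[0,1]$,
\begin{align*}
\frac{(\tilde K_n-K_n)(Rt)}{s_n}&\Rightarrow\frac{\sigma^2}{\rho^2}\sqrt{\frac{2\kappa_d}{1+\lambda}}\,\beta(t^d)+\frac\sigma\rho\sqrt{\frac{2d\lambda}{1+\lambda}}\int_0^\infty\Psi_t(h)\d\beta'(h),\\
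R^{-d}G_n(Rt)&\Rightarrow2\kappa_d\frac\sigma\rho\,t^d\beta(1),
\end{align*}
where $\lambda/(1+\lambda)=1$ for $\lambda=\infty$.
\item As processes in $t\in[0,\theta]$,
\[
\frac{(\tilde K_n-K_n)(Lt)}{\sqrt n}\Rightarrow\frac\sigma\rho\mathcal W(\psi_{1,t}),\qquad
\frac{(\hat K_n-K_n)(Lt)}{\sqrt n}\Rightarrow\frac\sigma\rho\mathcal W(\varphi_{1,t}).
\]
\end{enumerate}
\end{thm}

Along a subsequence, any choice of $R\in[1,\theta L]$ is bounded, satisfies the assumptions of (i), or is of order $L$. So the two theorems cover all orders of magnitude. On growing ranges, the limits depend on $\PP$ only through $\sigma/\rho$.

The second limit in (i) was obtained by \citet{h17} for $e_2$ and $R$ a power of $L$. He assumes $B_4$-mixing, a central limit theorem for $\PP(W_n)$, and bounds on densities. For planar Poisson processes, the two terms of $s_n^2$ appear in the variance approximations of \citet{ripley88}.

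The last result determines how many cumulants are needed for tightness.

\begin{thm}\label{sharp}
Fix $R$.
\begin{enumerate}[(i)]
\item If $\PP$ is $B_8$-mixing, then $G_n$ is asymptotically tight on $[0,R]$. Hence it converges weakly whenever its finite-dimensional distributions converge.
\item If $\PP$ is $B_4$-mixing, then $\sup_{r\le R}|G_n(r)|=O_\P(\log n)$.
\item Let $d\ge1$, and let $\omega_n\to\infty$ with $\omega_n=o(\log n)$. There is a simple stationary point process which is mixing, is $B_7$-mixing, and has bounded factorial moment densities of all orders, such that the finite-dimensional distributions of $G_n$ converge to those of $Y$, but
\[
\limsup_{n\to\infty}\P\Big(\sup_{r\le1}|G_n(r)|>\omega_n\Big)>0 .
\]
\end{enumerate}
\end{thm}

\section{Statistics}\label{sec:stat}

The boundary term in Theorem~\ref{growing}(i) can be removed. Take $e=e_2$ and define
\[
K_n^*(r)=\tilde K_n(r)-\frac1{n\hat\rho_n}\sum_{x\in\PP\cap W_n}\psi_{n,r}(x),\qquad
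\hat\sigma_n^2=\hat\rho_n+\hat\rho_n^2\big(K^*_n(R)-\kappa_dR^d\big).
\]
Corrections of this type go back to \citet{stein93} and \citet{ls}. \citet{stein95} studied their advantage at distances that are large compared with the range of dependence.

\begin{cor}\label{test}
Let $\PP$ be Brillinger mixing or satisfy {\bf(C)}, with $\sigma>0$. If $R\to\infty$ and $R/L\to0$, then
\[
\frac{\hat\rho_n^2}{\hat\sigma_n^2}\Big(\frac n{2\kappa_dR^d}\Big)^{1/2}\sup_{r\le R}|K_n^*(r)-K(r)|\Rightarrow\sup_{t\le1}|\beta(t)| .
\]
\end{cor}

The proof is given in Section~\ref{sec:tight}. The corollary yields an asymptotic confidence band for $K$, and thus a goodness-of-fit test, whose critical values do not depend on the model. It needs neither simulation of the model nor moments of order three and four. We have not studied its behaviour in finite samples.

\section{Finite-dimensional distributions}\label{sec:fidi}

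Let $M$ be the random signed measure $\PP-\rho\,\mathrm{Leb}$. For bounded functions $g$ and $F$ with bounded support, where $F$ vanishes on the diagonal, put
\[
M(g)=\int g\d M,\qquad Q(F)=\iint F\d M\d M-\E\iint F\d M\d M .
\]
With $\varphi_F(x)=\int(F(x,y)+F(y,x))\d y$, we have
\begin{equation}\label{split}
S(F)-\E S(F)=\rho M(\varphi_F)+Q(F).
\end{equation}
For $j+m\ge2$, the formula of \citet{leonov} for cumulants of products gives
\begin{multline}\label{diagram}
\cum\big(M(g_1),\dots,M(g_j),Q(F_1),\dots,Q(F_m)\big)\\
=\sum_\pi\int g_1\otimes\dots\otimes g_j\otimes F_1\otimes\dots\otimes F_m\ \mathrm d\bigotimes_{B\in\pi}\gamma_{|B|}.
\end{multline}
Here $F_1,\dots,F_m$ denote arbitrary functions of the above type. The sum runs over the connected partitions $\pi$ of the $j+2m$ variables that have no singletons. Connected means that the blocks form a connected graph when each $F_i$ joins the blocks of its two variables. Singletons are absent because $M$ is centered. Let $J_\pi$ denote the integral in \eqref{diagram} with all functions replaced by their absolute values and all measures by their total variation measures.

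A \emph{test function} is a function $g$ with $|g|\le\one_{W_n}$. A \emph{kernel} on an interval $I\subseteq(0,L/2]$ is a function $F$ with $|F(x,y)|\le\one\{x,y\in W_n,\ |x-y|\in I\}$. We apply the results below also to constant multiples of such functions. Write $a=a(I)\le n$ for the volume of the shell $\{u:|u|\in I\}$. For $\alpha\in\{2,4\}$ and $B_{2\alpha}$-mixing $\PP$, define a finite measure on $(0,\infty)$ by
\[
\nu_0(I)=\sum_{k\in\{2,4,2\alpha\}}|\gamma_k|\big(\{x_1\in W_1,\ |x_1-x_2|\in I\}\big).
\]
Under {\bf(C)}, take $\nu_0=0$. In both cases put $\nu(I)=a(I)+\nu_0(I)$, and note that $\E S(|F|)\le Cn\nu(I)$ for kernels $F$ on $I$.

\begin{prop}\label{moments}
Let $\alpha\in\{2,4\}$, and let $\PP$ be $B_{2\alpha}$-mixing or satisfy {\bf(C)}. For every test function $g$ and every kernel $F$ on $I$:
\begin{enumerate}[(a)]
\item $\E M(g)^2\le C\|g\|_2^2$ and $\E M(g)^\alpha\le C(1+\|g\|_1)^{\alpha/2}$;
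\item $\E Q(F)^\alpha\le C(1+n\nu(I))^{\alpha/2}$;
\item if $F(x,y)=0$ for $x\notin D$, then $\E(S(F)-\E S(F))^\alpha\le C(1+a)^\alpha(1+|D|)^{\alpha/2}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{cumulants}
Let $\PP$ be Brillinger mixing or satisfy {\bf(C)}. Consider test functions $g_i$ and kernels $F_i$ on $I$, all depending on $n$. Suppose that $a\le Cv_*$ and $\|g_i\|_1\le CV_*$ for numbers $1\le v_*\le V_*\le n$. Then
\begin{equation}\label{Jbound}
J_\pi=O\big(V_*^{j/2}(nv_*)^{m/2}\big).
\end{equation}
For $j+m=2$, $B_4$-mixing suffices for \eqref{Jbound}.

Suppose also that $V_*\to\infty$ and, if $m\ge1$, that $v_*/n\to0$. Then $O$ can be replaced by $o$ if $j+m\ge3$. The same is true if $j+m=2$, $m\ge1$, $\pi$ has one block, and $v_*\to\infty$.
\end{prop}

We derive the finite-dimensional limits from these propositions before proving them.

\subsection{The limits}

\begin{prop}\label{fidi}
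Let $\PP$ be Brillinger mixing or satisfy {\bf(C)}. The following limits hold in the sense of finite-dimensional distributions.
\begin{enumerate}[(a)]
\item For fixed $R$, $(G_n,\sqrt n(\hat\rho_n-\rho))\to(Y,Y(*))$. The covariances converge as well, and for this $B_4$-mixing suffices.
\item If $R\to\infty$ and $R/L\to0$, then
\[
\Big(\frac{Q(F_{Rt})}{\sqrt{nv}},\frac{M(\psi_{n,Rt})}{v\sqrt V}\Big)\to\Big(\sigma^2\sqrt{2\kappa_d}\,\beta(t^d),\ \sigma\sqrt{2d}\int_0^\infty\Psi_t\d\beta'\Big).
\]
\item $n^{-1/2}M(g(\cdot/L))\to\sigma\mathcal W(g)$, indexed by the bounded functions $g$ on $W_1$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case, the joint cumulants of order at least three tend to zero by \eqref{diagram} and Proposition~\ref{cumulants}. For (a), use \eqref{split} with $v_*=v$ and $V_*=n$. For (b), use $v_*=v$ and $V_*=V$, since $\|\psi_{n,Rt}/v\|_\infty\le C$ and $\|\psi_{n,Rt}/v\|_1\le CV$ by \eqref{psi}. For (c), use $m=0$ and $V_*=n$. By the method of moments, it remains to compute the limiting covariances.

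(a) Let $Z_n=\Z^d\cap W_n$ and $W'=\bigcup_{z\in Z_n}(z+W_1)$. We apply the two propositions in the larger cube $W_{2^dn}$. By \eqref{split} and \eqref{diagram}, the sum
\[
\sum_{z,z'\in Z_n}|\Cov(\xi_r(z),\xi_s(z'))|
\]
is bounded by a constant times finitely many $J_\pi$ with $j+m=2$. These are formed from the kernel $\one\{x\in W',\,0<|x-y|\le R\}$, its function $\varphi_F$, and $\one_{W'}$. So the sum is $O(n)$ by \eqref{Jbound}. By stationarity, \eqref{cov} converges absolutely and is the limiting covariance of the sums $n^{-1/2}\sum_{z\in Z_n}\xi_r(z)$.

By \eqref{E}, the difference $F_r(x,y)-\one\{x\in W',\,0<|x-y|\le r\}$ is bounded. It is $O(1/L)$ except for $x$ in a set of volume $O(n/L)$. Proposition~\ref{moments}(c) therefore gives
\[
\Var\Big(n\hat K_n(r)-\sum_{z\in Z_n}\xi_r(z)\Big)=o(n).
\]
Likewise, $\Var(\PP(W_n)-\PP(W'))=o(n)$ by Proposition~\ref{moments}(a).

(b) The partitions with one block are negligible in $\Cov(M,Q)$ and $\Cov(Q,Q)$ by Proposition~\ref{cumulants}. The former has no other terms, so the two limits are independent. The remaining part of $\Cov(Q(F_{Rs}),Q(F_{Rt}))$ is
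\[
\iint\gamma(\mathrm dz)\gamma(\mathrm dz')\iint F_{Rs}(x,y)\big(F_{Rt}(x+z,y+z')+F_{Rt}(y+z',x+z)\big)\d x\d y .
\]
By \eqref{E}, $F_{Rt}$ differs from $\one\{x\in W_n,\,|x-y|\le Rt\}$ by $o(nv)$ in $L^1$. Hence the inner integral divided by $nv$ is bounded and tends to $2\kappa_d(s\wedge t)^d$ for fixed $z,z'$. Dominated convergence gives the limit $2\sigma^4\kappa_d(s\wedge t)^d$.

For the linear terms, use
\begin{equation}\label{covM}
\Cov(M(g),M(g'))=\int\gamma(\mathrm dz)\int g(x)g'(x+z)\d x .
\end{equation}
For a face $f$ of $W_n$, let $\chi_{f,t}(x)=\Psi_t(\mathrm{dist}(x,f)/R)\one_{W_n}(x)$. The difference $\psi_{n,Rt}/v-\sum_f\chi_{f,t}$ is bounded. It is $O(R/L)$ at every point within distance $2R$ of at most one face, and the other points have volume $O(VR/L)$. Its squared $L^2$ norm is thus $O(VR/L)=o(V)$. For fixed $z$, the integral $V^{-1}\int\chi_{f,s}(x)\chi_{f',t}(x+z)\d x$ tends to $0$ if $f\ne f'$. If $f=f'$ it tends to $\int_0^\infty\Psi_s\Psi_t$, since translation is continuous in $L^2(\R)$. There are $2d$ faces, so \eqref{covM} and dominated convergence give the limit $2d\sigma^2\int_0^\infty\Psi_s\Psi_t$.

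(c) This follows from \eqref{covM} and the continuity of translation in $L^2(\R^d)$.
\end{proof}

\subsection{Proof of Propositions \ref{moments} and \ref{cumulants} under mixing}\label{sec:tree}

Let $\pi$ have $b$ blocks. Choose a spanning tree of the graph of blocks, bound the kernels on its edges by $\one\{|x-y|\in I\}$, and bound the other kernels by $1$. Keep one further factor: $|g_1|$ if $j\ge1$, and $\one_D$ in the first variable of $F_1$ if $j=0$ and $F_1$ vanishes for $x\notin D$. Root the tree at the block of this variable. Every one-dimensional marginal of $|\gamma_k|$ is a finite multiple of Lebesgue measure, so integrating out a leaf gives a factor at most $Ca$. Hence
\begin{equation}\label{tree}
J_\pi\le C\|g_1\|_1a^{b-1}\quad(j\ge1),\qquad J_\pi\le C|D|a^{b-1}\quad(j=0).
\end{equation}
If $j=0$, $m\in\{2,\alpha\}$ and $b=1$, we also have $J_\pi\le n\nu_0(I)$. Connectedness gives $b\le m+1$, and the absence of singletons gives $b\le m+j/2$.

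\begin{proof}[Proof of Proposition~\ref{moments} (mixing case)]
For centered $X$, we have $\E X^4=\cum_4(X)+3(\Var X)^2$. Part (a) follows from \eqref{covM} and \eqref{tree}. For (b), we have $\Var Q(F)\le Cn\nu(I)$ and
\[
|\cum_4Q(F)|\le Cn(\nu(I)+a^3),
\]
and $na^3\le(na)^2$ because $a\le n$. For (c), use \eqref{split}. Since $|\varphi_F|\le2a$ and $\|\varphi_F\|_1\le2a|D|$, part (a) bounds the linear term. By \eqref{tree}, the $m$th cumulant of $Q(F)$ is at most $C|D|(1+a)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cumulants} (mixing case)]
By \eqref{tree}, the ratio of $J_\pi$ to $V_*^{j/2}(nv_*)^{m/2}$ is at most a constant times
\[
\begin{cases}
(v_*/n)^{m/2-1}&\text{if }j=0,\text{ where }b\le m,\\
(v_*/n)^{(m-1)/2}v_*^{-1/2}&\text{if }j=1,\text{ where }b\le m,\\
V_*^{1-j/2}(v_*/n)^{m/2}&\text{if }j\ge2,\text{ where }b\le m+1.
\end{cases}
\]
If $j=0$, $m=2$ and $b=1$, the ratio is at most $C/v_*$. All claims follow.
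\end{proof}

\subsection{Proof of Propositions \ref{moments} and \ref{cumulants} under {\bf(C)}}

Expand each $\gamma_k$ into factorial cumulant measures and apply {\bf(C)}. This bounds $J_\pi$ by a constant times a finite sum of integrals over $p\le j+2m$ points of $W_n$. The points arise by identifying some variables within each block. Each integrand is a product of functions attached to the edges of a multigraph.
\begin{itemize}
\item If a block has at least two distinct points, they are joined by a cycle of \emph{$w$-edges}, each carrying $w(x-y)$. A cycle of length two is a double edge.
\item Each $F_i$ gives an \emph{$F$-edge} carrying $\one\{|x-y|\in I\}$. We may assume that it is not a loop, since otherwise the integral vanishes.
\item We add a root vertex, fixed at the origin. Each $g_i$ gives a \emph{$g$-edge} from the root carrying $|g_i(x)|$. Every point is joined to the root by a \emph{$W$-edge} carrying $\one_{W_n}(x)$.
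\end{itemize}
The $w$- and $F$-edges connect the $p$ points. Let $p_0$ be the number of points on no $w$-cycle. Each of them comes from at least two variables, so
\begin{equation}\label{count}
p+p_0\le j+2m .
\end{equation}
We may restrict $w$ to $W_n-W_n$, and then $\|w\|_1\le C\sqrt n\|w\|_2$.

Let $f_\epsilon\ge0$ be the function on the edge $\epsilon$, and let $\mathcal T_1,\mathcal T_2$ be spanning trees of the graph including the root. Then
\begin{equation}\label{twotrees}
\int\prod_\epsilon f_\epsilon\le\prod_{\epsilon\notin\mathcal T_1\cup\mathcal T_2}\|f_\epsilon\|_\infty\prod_{\epsilon\in\mathcal T_1\triangle\mathcal T_2}\|f_\epsilon\|_2\prod_{\epsilon\in\mathcal T_1\cap\mathcal T_2}\|f_\epsilon\|_1 .
\end{equation}
To see this, give each tree its own edges and the square roots of the functions on the common edges. Then apply the Cauchy--Schwarz inequality and integrate along each tree. This is an instance of the generalized H\"older inequalities for graph integrals; compare \citet{ab}.

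We need one pair of forests in both proofs. Let $q$ be the number of components of the graph formed by the $p$ points and the $F$-edges. Each component contains an $F$-edge or carries some $g_i$, so $q\le j+m$. After contracting the components, the $w$-edges form a connected multigraph with even degrees. If $q\ge2$, this multigraph has a spanning tree and at least one further edge that is not a loop. Take two copies of a spanning forest of the $F$-edges. If $q\ge2$, add that tree to the first copy and the further edge to the second. This proves:
\begin{itemize}
\item[$(\ast)$] There are two forests of $F$- and $w$-edges on the $p$ points, which share $p-q$ $F$-edges and no $w$-edge, and whose sizes add up to $2p-\max(q,2)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{cumulants} (Condition {\bf(C)})]
Replace every edge by two parallel copies, and call a set of copies independent if it is a union of two forests. By the matroid union theorem \citep[Section 11.3]{oxley}, these sets are the independent sets of a matroid. Thus, within any set of copies, every independent set extends to one of maximum size.

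Let $E_0$ consist of the first copies of the $w$-edges. Let $E_1$ consist of $E_0$ and all copies of $F$-edges, let $E_2$ consist of $E_1$ and all copies of $g$-edges, and let $E_3$ consist of all copies. The set $E_0$ is independent, because the $w$-cycles are vertex-disjoint. Choose $E_0=\mathcal I_0\subseteq\mathcal I_1\subseteq\mathcal I_2\subseteq\mathcal I_3$ with $\mathcal I_i$ a largest independent subset of $E_i$. The $W$-edges show that $|\mathcal I_3|=2p$, so $\mathcal I_3$ splits into two spanning trees. We claim that
\begin{equation}\label{ranks}
|\mathcal I_3\setminus\mathcal I_0|\le j+2m,\qquad|\mathcal I_3\setminus\mathcal I_1|\le j+m,\qquad|\mathcal I_3\setminus\mathcal I_2|\le m .
\end{equation}
The first bound is \eqref{count}, since $|E_0|=p-p_0$. The second follows from $(\ast)$, and it gives the third when $j=0$. If $j\ge1$, consider the graph of $F$- and $g$-edges. It has $q'\le m$ components not containing the root. Take two copies of a spanning forest of this graph, and connect the first one with $q'$ $w$-edges. This gives $|\mathcal I_2|\ge2(p-q')+q'\ge2p-m$, which proves \eqref{ranks}.

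Now apply \eqref{twotrees} to the two trees. Each first copy of a $w$-edge contributes $\|w\|_2$. Up to constants, a copy of an $F$-edge contributes at most $\sqrt{v_*}$, a copy of a $g$-edge at most $\sqrt{V_*}$, and any other copy at most $\sqrt n$. Unused edges contribute at most $1$. By \eqref{ranks}, the integral is at most
\begin{equation}\label{crude}
C\|w\|_2^{p-p_0}\,v_*^{(j+2m)/2}\Big(\frac{V_*}{v_*}\Big)^{(j+m)/2}\Big(\frac n{V_*}\Big)^{m/2}=C\|w\|_2^{p-p_0}\,V_*^{j/2}(nv_*)^{m/2}.
\end{equation}
This proves \eqref{Jbound}.

For the remaining claims, write $w=w'+w''$ with $w'=w\one_{B_s(0)}$, and expand the product over the $w$-edges. In the term containing only $w'$, the measure on each block has marginals that are finite multiples of Lebesgue measure. So Section~\ref{sec:tree} applies, and this term is $o(V_*^{j/2}(nv_*)^{m/2})$ for fixed $s$. The proof of \eqref{crude} allows different functions on different $w$-edges. It bounds every other term by $C\|w''\|_2V_*^{j/2}(nv_*)^{m/2}$, with $C$ independent of $s$. Let $n\to\infty$ and then $s\to\infty$.
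\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments} (Condition {\bf(C)})]
Part (a) follows from \eqref{covM} and from \eqref{crude} with $m=0$, $v_*=1$ and $V_*=\max(1,\|g\|_1)$.

Next let $j=0$, and suppose that all kernels vanish for $x\notin D$. Join the first endpoint of each $F$-edge to the root by an edge carrying $\one_D$. Every component of the $F$-edges has at least two points, so $q\le p-q\le m$. Every component also meets one of the new edges. Hence $\max(q,2)$ uses of new edges complete the forests in $(\ast)$ to spanning trees. Since $w$ is bounded and square integrable, \eqref{twotrees} bounds the integral by
\begin{equation}\label{small}
Ca^{p-q}|D|^{\max(q,2)/2}.
\end{equation}
This is at most $C(1+a)^m(1+|D|)^{m/2}$, and (c) follows as in the mixing case. If $a\le1$ and $D=W_n$, then \eqref{small} is at most $C(1+na)^{m/2}$. If $a\ge1$, the same bound follows from \eqref{crude} with $v_*=a$ and $V_*=n$. Taking $m=2$ and $m=4$ gives (b).
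\end{proof}

\section{Proofs of Theorems \ref{fixed}, \ref{growing} and \ref{sharp}(i)--(ii)}\label{sec:tight}

Define
\[
U_n(r)=\rho M(\psi_{n,r})+Q(F_r)=S(F_r)-\E S(F_r)-2\rho k_n(r)M(\one_{W_n}).
\]

\begin{prop}\label{tight}
Let $\PP$ be $B_8$-mixing or satisfy {\bf(C)}, and let $R$ be constant or tend to infinity. Then $U_n(Rt)/(ns_n)$, $t\in[0,1]$, is asymptotically tight. If $e\ne e_4$, so are $Q(F_{Rt})/\sqrt{nv}$ and $M(\psi_{n,Rt})/(v\sqrt V)$.

If $\PP$ is only $B_4$-mixing and $R$ is constant, then $\sup_{r\le R}|U_n(r)|=O_\P(\sqrt n\log n)$.
\end{prop}

We first deduce the theorems. Asymptotic tightness and convergence of the finite-dimensional distributions together imply weak convergence \citep[Theorem 1.5.4]{vw}. Put
\[
\eta=\hat\rho_n/\rho-1=M(\one_{W_n})/(n\rho)=O_\P(n^{-1/2}).
\]
Whenever $\hat\rho_n>0$, we have
\begin{align}
\hat K_n-K_n&=\frac{U_n}{n\rho^2}+2k_n\eta,\label{known}\\
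(1+\eta)^2(\tilde K_n-K_n)&=\hat K_n-K_n-(2\eta+\eta^2)K_n\nonumber\\
&=\frac{U_n}{n\rho^2}-2(K_n-k_n)\eta-K_n\eta^2.\label{estimated}
\end{align}

\begin{proof}[Proof of Theorem~\ref{fixed} and Theorem~\ref{sharp}(i)--(ii)]
For fixed $R$, the quantity $ns_n$ is of order $\sqrt n$. By \eqref{avg}, $k_n(r)\to\kappa_dr^d$ and $K_n\to K$ uniformly. So \eqref{known} and Proposition~\ref{tight} give Theorem~\ref{sharp}(i)--(ii). Together with Proposition~\ref{fidi}(a), they give the joint convergence of $G_n$ and $\sqrt n(\hat\rho_n-\rho)$. The limit for $\tilde K_n$ follows from the first equality in \eqref{estimated}.

Proposition~\ref{moments}(a)--(b) and \eqref{split}, applied with $e=e_1$, yield
\[
\E(Y(s)-Y(r))^2\le C\nu((r,s]),\qquad 0\le r<s\le R .
\]
By Kolmogorov's criterion for Gaussian processes, $Y$ has a modification that is H\"older continuous, with every exponent below $1/2$, as a function of $\nu((0,r])$. If $K$ is continuous, then for each $r$ there is almost surely no pair of points at distance $r$, and $\nu$ has no atoms. Under {\bf(C)} we have $\nu=a$. Under fast decay of correlations, the bounds on the factorial cumulant densities give $\nu_0\le Ca$. In both cases $\nu((r,s])\le C(s-r)$.
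\end{proof}

\begin{proof}[Proof of Theorem~\ref{growing}]
We have $K_n-k_n=(n\rho^2)^{-1}\int F_r\d\gamma_2=O(1)$ and $K_n=O(v)$, uniformly in $r\le R$. Thus the last two terms of \eqref{estimated} are uniformly $O_\P(n^{-1/2}+v/n)$. This is $o_\P(s_n)$ when $R\to\infty$, because $s_n\ge\sqrt{v/n}$ and $s_n\ge v\sqrt V/n$.

In case (i),
\[
\frac{\sqrt{nv}}{ns_n}\to\frac1{\sqrt{1+\lambda}},\qquad\frac{v\sqrt V}{ns_n}\to\sqrt{\frac\lambda{1+\lambda}}.
\]
So the first limit follows from Propositions~\ref{fidi}(b) and~\ref{tight}. Moreover, $s_n=o(v/\sqrt n)$ and $k_n(Rt)/v\to\kappa_dt^d$ uniformly. Hence the second limit follows from \eqref{known} and Proposition~\ref{fidi}(c).

In case (ii), take $R=\theta L$, so that $ns_n$ is of order $n^{3/2}$. For each $t$, $Q(F_{Lt})=O_\P(n)$ by Proposition~\ref{moments}(b), and this is negligible. Since $\psi_{n,Lt}=n\psi_{1,t}(\cdot/L)$ and $k_n(Lt)=nk_1(t)$, both limits follow from Propositions~\ref{fidi}(c) and~\ref{tight}.
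\end{proof}

\begin{proof}[Proof of Corollary~\ref{test}]
As $\int\psi_{n,r}=0$, the sum in the definition of $K_n^*$ equals $M(\psi_{n,r})$. By \eqref{estimated}, uniformly in $r\le R$,
\[
(1+\eta)^2(K_n^*-K)(r)=\frac{Q(F_r)}{n\rho^2}-\frac{\eta M(\psi_{n,r})}{n\rho}+O_\P(n^{-1/2}+v/n).
\]
The middle term is uniformly $O_\P(v/n)$ by Proposition~\ref{tight}. Therefore
\[
\sqrt{n/v}\,(K_n^*-K)(Rt)\Rightarrow\sigma^2\rho^{-2}\sqrt{2\kappa_d}\,\beta(t^d).
\]
In particular, $K_n^*(R)-K(R)\to0$ in probability. Since $\rho+\rho^2(K(R)-\kappa_dR^d)=\gamma(B_R(0))\to\sigma^2$, the estimator $\hat\sigma_n^2$ is consistent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}]
The normalized processes have bounded variances by \eqref{psi} and Proposition~\ref{moments}. By \citet[Theorem 1.5.6]{vw}, it suffices to find finite partitions of $[0,1]$ such that the largest oscillation over a cell is arbitrarily small in probability as $n\to\infty$. We first consider any correction that satisfies \eqref{E} and does not depend on $r$.

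\emph{The linear term.} The process $M(\psi_{n,Rt})$ has continuous paths. By \eqref{psi} and Proposition~\ref{moments}(a),
\[
\E\big(M(\psi_{n,Rt})-M(\psi_{n,Rs})\big)^2\le Cv^2V(t-s)^2 .
\]
Kolmogorov's criterion gives tightness after division by $v\sqrt V$. This step uses only $B_2$-mixing.

\emph{The quadratic term.} For $I\subseteq(0,R]$, let $F_I=F_R\one\{|x-y|\in I\}$, $\varphi_I=\varphi_{F_I}$, $X(I)=Q(F_I)$ and $\mu=n\nu$. By \eqref{split},
\[
X(I)=S(F_I)-\E S(F_I)-\rho\sum_{x\in\PP}\varphi_I(x)+\rho^2\int\varphi_I .
\]
Each of the four terms is, up to sign, a nonnegative measure in $I$. Adding them shows that the total variation measure of $X$ satisfies
\[
|X|(I)\le X(I)+2\rho M(\varphi_I)+2\E S(F_I)+2\rho^2\int\varphi_I .
\]
If $\mu(I)\le1$, then $\E S(F_I)$, $\|\varphi_I\|_1$ and $\|\varphi_I\|_\infty$ are bounded. So Proposition~\ref{moments}(a)--(b) verifies the hypotheses of Lemma~\ref{maximal}. For disjoint intervals $J_1,\dots,J_k$, that lemma gives
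\begin{equation}\label{osc}
\E\max_i\sup_{I\subseteq J_i}\frac{X(I)^4}{(nv)^2}\le\frac C{(nv)^2}\sum_{i=1}^k\big(1+n\nu(J_i)\big)^2 .
\end{equation}

If $R$ is fixed, split $(0,R]$ into finitely many intervals, each of which is a single point or has $\nu$-measure at most $\delta$. There is no oscillation on a single point. For the other intervals, the upper limit of \eqref{osc} is at most $C\delta$. If $R\to\infty$, split at the points $R(i/k)^{1/d}$. Then $\nu(J_i)\le\kappa_dv/k+C$, and the upper limit of \eqref{osc} is at most $C/k$. This proves tightness. Under $B_4$-mixing and for fixed $R$, Lemma~\ref{maximal} with $\alpha=2$ gives $\sup_I|X(I)|=O_\P(\sqrt n\log n)$.

\emph{The border correction.} For $x,y\in W_n$ we have $F_r=(1-2r/L)^{-d}(F_r'-F_r'')$, where
\[
F_r'=\one\{0<|x-y|\le r,\ |x-y|\le\ell(x)\},\qquad F_r''=\one\{0<|x-y|\le\ell(x)<r\}.
\]
The quantity $U_n(r)$ is linear in the kernel, and the prefactor is bounded and uniformly Lipschitz in $t=r/R$. The kernel $F_r'$ comes from the correction $\one\{|x-y|\le\ell(x)\}$, which is covered by the previous steps. The function $n^{-1}\iint F''_{Rt}$ has Lipschitz constant $O(vV/n)$, and $(vV/n)M(\one_{W_n})=O_\P(ns_n)$. So it remains to treat $S(F_r'')-\E S(F_r'')$.

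For $I\subseteq[0,R)$, let $F''_I=F''_R\one\{\ell(x)\in I\}$, and now put
\[
X(I)=\frac{S(F''_I)-\E S(F''_I)}v,\qquad\mu(I)=|\{x\in W_n:\ell(x)\in I\}|\le\frac{2dV|I|}R .
\]
Then $|X|(I)\le X(I)+C\mu(I)$, so Lemma~\ref{maximal} applies by Proposition~\ref{moments}(c). Split $[0,R)$ into $k$ intervals of equal length. The largest oscillation of $vX/(ns_n)$ has fourth moment at most
\[
Ck(1+V/k)^2\frac{v^4}{(ns_n)^4}\le\frac Ck+Ck\min\Big(\frac vn,\frac1V\Big)^2 .
\]
The last term tends to zero, which proves tightness. Under $B_4$-mixing, use Lemma~\ref{maximal} with $\alpha=2$ instead.
\end{proof}

\section{Proof of Theorem \ref{sharp}(iii)}\label{sec:example}

We construct a Cox process of pairs of points. The intensity of the pairs fluctuates, but the intensity of the single points does not. The $m$th cumulant of the fluctuations then first appears in the point process at order $2m$.

\subsection{Construction}

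Choose increasing integers $N_j\ge\max(2,4\kappa_d^2)$ so large that, with $L_j=N_j^3$ and $n_j=L_j^d$,
\begin{equation}\label{choice}
\omega_{n_j}\le4^{-j}\log N_j .
\end{equation}
This is possible because $\omega_n=o(\log n)$. Let $\Theta_1,\Theta_2,\dots$ be independent Poisson processes with intensities $1/n_j$. Mark the points of $\Theta_j$ independently with copies of the vector $(X_0,\dots,X_{N_j-1})$ of Lemma~\ref{menshov}, together with its index $T$. Write $\Theta$ for the collection of all these marked processes.

Divide $B=B_1(0)$ into $N_j$ concentric shells of equal volume, numbered outwards from $0$, and let $i_j(u)$ be the number of the shell containing $u$. Center a cube of side $4L_j$ at every point of $\Theta_j$. If $x$ lies in exactly one of these cubes, and its mark is $X$, put
\[
Z_j(x,u)=c_jX_{i_j(u)},\qquad c_j=2^{-j}(N_j/n_j)^{1/2},\qquad u\in B.
\]
Otherwise put $Z_j(x,u)=0$. Then $|Z_j|\le2^{-j}N_j^{-1/2}$, so $Z=\sum_jZ_j$ satisfies $|Z|\le1/(2\kappa_d)$. Also, $Z$ and $-Z$ have the same law. The covariance of $Z_j(0,u)$ and $Z_j(x,u')$ is at most $c_j^2$ in absolute value, and it vanishes unless $i_j(u)=i_j(u')$ and $\|x\|_\infty\le4L_j$. Hence
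\begin{equation}\label{covZ}
\int_{\R^d}\int_B\int_B|\Cov(Z_j(0,u),Z_j(x,u'))|\d u\d u'\d x\le Cc_j^2n_j/N_j=C4^{-j}.
\end{equation}

Let $B'$ be a unit ball whose center is at distance $3$ from the origin. Define
\begin{align*}
\Lambda(x,u)&=1+\int_{B'}\big(Z(x,u)+Z(x-u',u)\big)\d u',&&u\in B,\\
\Lambda(x,u')&=1-\int_B\big(Z(x,u)+Z(x-u,u)\big)\d u,&&u'\in B',
\end{align*}
and $\Lambda=0$ elsewhere. Then $0\le\Lambda\le2$. The terms involving $Z$ cancel in the following integral, so for every $x$,
\begin{equation}\label{marginal}
\int\big(\Lambda(x,u)+\Lambda(x-u,u)\big)\d u=4\kappa_d=:\rho .
\end{equation}
Given $\Theta$, take a Poisson process of pairs $(x,u)$ with intensity $\Lambda$, and let $\PP$ consist of all the points $x$ and $x+u$. We realize the pairs by thinning a Poisson process of intensity $2$ on $\R^d\times(B\cup B')$, using independent uniform marks. The process $\PP$ is simple and stationary. It is mixing because it is a translation equivariant function of marked Poisson processes.

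\subsection{Cumulants and finite-dimensional distributions}

Let $\Gamma(x,y)=\Lambda(x,y-x)+\Lambda(y,x-y)$. For bounded $h$ with bounded support, \eqref{marginal} gives
\begin{equation}\label{pgf}
\E\Big[\prod_{x\in\PP}(1+h(x))\Bigm|\Theta\Big]=\exp\Big(\rho\int h+\frac12\iint h(x)h(y)\Gamma(x,y)\d x\d y\Big).
\end{equation}
Since $\Gamma$ is bounded, all factorial moment densities are bounded. Take expectations and logarithms in \eqref{pgf}, and expand in $h$. The factorial cumulants of odd order at least three vanish. The one of order $2m$ has density
\[
\sum\cum\big(\Gamma(x_{i_1},x_{i_2}),\dots,\Gamma(x_{i_{2m-1}},x_{i_{2m}})\big),
\]
where the sum runs over the pairings of $\{1,\dots,2m\}$. For $m=1$ this is a bounded function of $x_1-x_2$ with compact support. For $m=2$ it is integrable in $x_2,x_3,x_4$ by \eqref{covZ}, because $\Lambda-\E\Lambda$ is a bounded combination of averages of translates of $Z$. For $m=3$ it vanishes by symmetry. Thus $\PP$ is $B_7$-mixing.

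Let $\PP^{(J)}$ be constructed from $Z_1+\dots+Z_J$ in place of $Z$, with the same thinning marks. It has a finite range of dependence and bounded moment densities, so Theorem~\ref{fixed} applies to it. Fix $r$, and let $\Delta$ be the difference between the values of $S(F_r)$ for $\PP$ and $\PP^{(J)}$. By \eqref{pgf}, $\E[\Delta\mid\Theta]$ is linear in $\sum_{j>J}Z_j$. Hence its variance is at most $Cn4^{-J}$ by \eqref{covZ}.

Given $\Theta$, the variable $\Delta$ is a sum of $O(n)$ terms, one for each unit cube, with a fixed range of dependence. Each term has a bounded fourth moment and is nonzero with probability $O(2^{-J})$. So $\Var(\Delta\mid\Theta)\le Cn2^{-J/2}$ by the Cauchy--Schwarz inequality. Therefore $G_n(r)$ is approximated in $L^2$, uniformly in $n$, by the corresponding variable for $\PP^{(J)}$. The finite-dimensional distributions of $G_n$ thus have centered Gaussian limits. Their covariance is \eqref{cov} by Proposition~\ref{fidi}(a).

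\subsection{Failure of tightness}

Take $n=n_j$, $L=L_j$ and $N=N_j$. For $r\le1$, \eqref{pgf} gives
\begin{equation}\label{condmean}
\E[G_n(r)\mid\Theta]=\frac1{\rho^2\sqrt n}\int_{\R^d}\int_B\big(F_r(x,x+u)+F_r(x+u,x)\big)\big(\Lambda(x,u)-1\big)\d u\d x .
\end{equation}
Consider the event that $\Theta_j$ has exactly one point in $[-7L/2,7L/2]^d$, that this point lies in $W_n$, and that its mark has $T\ge(N-1)/2$. Its probability is at least $e^{-7^d}/2$. On this event, the contribution of $Z_j$ to $\Lambda(x,u)-1$ equals $2\kappa_dc_jX_{i_j(u)}$ for all $x\in W_n$ and $u\in B$.

Let $r^*$ be the outer radius of shell number $T$. By \eqref{avg} and Lemma~\ref{menshov}, the contribution of $Z_j$ to \eqref{condmean} at $r=r^*$ has absolute value
\[
\frac{4\kappa_d2^{-j}}{\rho^2}\bigg|\frac{\kappa_d}{\sqrt N}\sum_{i\le T}X_i+O(N/L)\bigg|\ge c\,2^{-j}\log N
\]
for some $c>0$ and all large $j$. Changing the sign of the vector $X$ changes the sign of this contribution. It leaves the event, the radius $r^*$ and the other $Z_l$ unchanged. For at least one of the two signs, the full sum is therefore at least as large in absolute value. By \eqref{choice},
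\[
\P\Big(\big|\E[G_n(r^*)\mid\Theta]\big|\ge c\,2^j\omega_n\Big)\ge e^{-7^d}/4 ,
\]
where we set $r^*=0$ outside the event. Given $\Theta$, the radius $r^*$ is fixed, and $\PP$ has a fixed range of dependence and uniformly bounded moments. Hence $\Var(G_n(r^*)\mid\Theta)\le C$. As $\omega_n\to\infty$, Chebyshev's inequality yields
\[
\liminf_{j\to\infty}\P\Big(\sup_{r\le1}|G_{n_j}(r)|>\omega_{n_j}\Big)\ge e^{-7^d}/4 .
\]
This completes the proof.\qed

\appendix
\section{A maximal inequality}

We use the following case of \citet[Theorems 1 and 3]{moricz}. Suppose that $u_1,\dots,u_N\ge0$ and that
\[
\E|\zeta_i+\dots+\zeta_k|^\alpha\le(u_i+\dots+u_k)^{\alpha/2}\quad\text{for all }i\le k.
\]
Then $\E\max_k|\zeta_1+\dots+\zeta_k|^\alpha$ is at most $C(\sum_iu_i)^2$ if $\alpha=4$, and at most $(\log_22N)^2\sum_iu_i$ if $\alpha=2$.

\begin{lem}\label{maximal}
Let $X$ be a random finite signed measure and $\mu$ a finite measure on a bounded interval $J$, and let $\alpha\in\{2,4\}$. Suppose that for all intervals $I\subseteq J$,
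\[
\E X(I)^\alpha\le C_0(1+\mu(I))^{\alpha/2},\qquad\text{and}\qquad\E\big(|X|(I)\big)^\alpha\le C_0\ \text{ if }\mu(I)\le1 .
\]
Then, with $C$ depending only on $C_0$ and the supremum taken over intervals,
\[
\E\sup_{I\subseteq J}X(I)^\alpha\le
\begin{cases}
C(1+\mu(J))^2&\text{if }\alpha=4,\\
C(1+\mu(J))\log^2(2+\mu(J))&\text{if }\alpha=2.
\end{cases}
\]
\end{lem}

\begin{proof}
Cut $J$ at the points where the distribution function of $\mu$ first reaches $1,2,\dots$, and make each cut point a separate cell. This gives $N\le2\mu(J)+1$ consecutive intervals $I_i$, each of which is a single point or has $\mu(I_i)\le1$. Every interval $I\subseteq J$ is a union of consecutive cells and at most two parts of cells of the second kind. So
\[
|X(I)|\le2\max_k\Big|\sum_{i\le k}X(I_i)\Big|+2\max_{i:\,\mu(I_i)\le1}|X|(I_i).
\]
The last maximum has $\alpha$th moment at most $C_0N$. For the first, apply M\'oricz's inequality with $\zeta_i=X(I_i)$ and $u_i=C_0^{2/\alpha}(1+\mu(I_i))$.
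\end{proof}

\section{An orthonormal system with large partial sums}

The next lemma is a periodic version of Menshov's example; see \citet{ks}.

\begin{lem}\label{menshov}
Let $T$ be uniform on $\{0,\dots,N-1\}$, let $\varepsilon$ be an independent uniform random sign, and put
\[
X_i=\frac{\varepsilon}{\sqrt N\,\sin\big(\pi(T+\frac12-i)/N\big)},\qquad i=0,\dots,N-1 .
\]
Then the $X_i$ are centered and orthonormal, $|X_i|\le\sqrt N$, and
\[
\Big|\sum_{i\le T}X_i\Big|\ge\pi^{-1}\sqrt N\log(T+2).
\]
\end{lem}

\begin{proof}
The bound on $|X_i|$ follows from $\sin(\pi/2N)\ge1/N$. The identity $\sum_{l=0}^{N-1}\sin^{-2}(\pi(l+\frac12)/N)=N^2$ gives $\E X_i^2=1$. For $i\ne i'$, use
\[
\frac1{\sin x\sin y}=\frac{\cot x-\cot y}{\sin(y-x)}
\]
and note that $\sum_{l=0}^{N-1}\cot(\pi(l+\frac12-i)/N)$ does not depend on $i$, by periodicity. This gives $\E X_iX_{i'}=0$. Finally, the terms with $i\le T$ have a common sign and satisfy $|X_i|\ge\sqrt N/(\pi(T+1-i))$.
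\end{proof}

\end{document}
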